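\documentclass{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\gal}{^{\circ}}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\idom}{idom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
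\title[Dense coverings and Functional Galois Connections]{Dense set coverings and invertibility of Functional Galois Connections without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akian, Gaubert and Kolokoltsov characterised the unique solvability of $Bf=g$, where $B$ is a functional Galois connection, by the minimality of a covering by inverse subdifferentials. Their theorem needs compactness. We treat the noncompact case. For an arbitrary connection over a complete metric space, uniqueness is equivalent to the density of denting points. For smooth kernels on Banach spaces, existence and uniqueness are characterised by dense coverings and minimal dense coverings by exact inverse subdifferentials, provided the derivatives of the kernel lie in a space with the Radon-Nikod\'ym property. This proviso is necessary. For the Legendre-Fenchel transform on a normed space, we show that the dense covering criterion is valid exactly when the space is complete, the criterion by strongly exposed points exactly when it has the Radon-Nikod\'ym property, and the original criterion exactly when it has finite dimension.
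\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a set and $Y$ a topological space. Write $\sF$ for the lattice of lower semicontinuous (l.s.c.) maps from $Y$ to $\rbar=\R\cup\{\pm\infty\}$, and $\sG=\rbar^X$. A \emph{functional Galois connection} is an operator
\[
B:\sF\to\sG,\qquad Bf(x)=\sup_{y\in Y}b(x,y,f(y)),
\]
with an adjoint $B\gal$ such that $Bf\leq g\iff B\gal g\leq f$. The main examples are the Moreau conjugacies, for which $b(x,y,\lambda)=\bar b(x,y)-\lambda$, and among them the Legendre-Fenchel transform. For $g\in\sG$ and $X'\subset X$, we study the problem
\[
(\sP'):\qquad\text{Find } f\in\sF \text{ with } Bf\leq g \text{ on } X \text{ and } Bf=g\text{ on } X'.
\]
The case $X'=X$, that is, the equation $Bf=g$, is called Problem $(\sP)$.

For finite $X$ and $Y$, Vorobyev~\cite{Vor} and Zimmermann~\cite{Zim} reduced the max-plus case of this problem to a question of set coverings. Akian, Gaubert and Kolokoltsov~\cite[Theorems~3.5 and~4.7]{AGK} extended their result to infinite sets. They proved that $(\sP')$ is solvable when the inverse subdifferentials $(\partial\gal g)^{-1}(y)$ cover $X'$ and only then, and that uniqueness amounts to the topological minimality of this covering. They assume that each $b(x,y,\cdot)$ is bijective or identically $-\infty$, that $b$ is continuous in $y$, that $B\gal g$ is quasi-continuous on its domain, and that certain level sets in $Y$ are relatively compact. The later applications to large deviations~\cite{AGKb} and to countable assignment problems~\cite{AGKc} also rest on compactness.

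Related results are known for special kernels. For the Legendre-Fenchel transform, differentiability of $g$ is a classical source of sufficient conditions for uniqueness, see Asplund and Rockafellar~\cite{AR}, Volle and Hiriart-Urruty~\cite{VH}, and, under inf-compactness, Ruf and Schmidt~\cite{RS}. Ergin and Sarver~\cite{ES} studied minimal weak$^*$ closed dual representations of convex functions. For Hamilton-Jacobi equations, all the initial data leading to a given final value were described by Colombo and Perrollaz~\cite{CP} on $\R$, and by Esteve and Zuazua~\cite{EZ} on $\R^n$.

The compactness hypothesis of~\cite{AGK} cannot simply be erased. On a Hilbert space, all the other hypotheses can hold, and the covering can be minimal, while $Bf=g$ has several solutions (Example~\ref{ex-hilbert}). We show here what replaces it.

We first give a criterion for every functional Galois connection, with none of the four assumptions above (Proposition~\ref{prop-exist} and Theorem~\ref{th-general}). It uses approximate subdifferentials and is elementary. When $Y$ is a complete metric space, it takes a pointwise form: the solution is unique if, and only if, the denting points of $B\gal g$ are dense.

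Our main results concern exact subdifferentials. Let $X$ be open in a Banach space, and let $b$ be smooth in $x$, with derivatives in a space $E$ having the Radon-Nikod\'ym property. We prove that the theorems of~\cite{AGK} hold without compactness or quasi-continuity, once coverings are replaced by \emph{dense} coverings (Theorems~\ref{th-exist} and~\ref{th-unique}). We also describe all the solutions. The condition on $E$ is optimal: whenever it fails, there is a uniquely solvable equation in which $g$ has no subgradient at all (Theorem~\ref{th-sharp}).

For the Legendre-Fenchel transform we obtain more (Theorem~\ref{th-fenchel}). Minimal dense coverings characterise the functions with a unique l.s.c.\ preimage in \emph{every} Banach space, and in no incomplete normed space. Density of strongly exposed points does so exactly in spaces with the Radon-Nikod\'ym property. The criterion of~\cite{AGK} does so exactly in finite dimension. Power kernels and Lipschitz kernels are treated in Sections~\ref{sec-power} and~\ref{sec-lip}.

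Several of our tools have antecedents. Proposition~\ref{prop-var} is a nonlinear form of the results of Collier~\cite{Col} and Stegall~\cite{Ste}, see also~\cite{Las}; for Asplund spaces, results of this kind are due to Ekeland and Lebourg~\cite{EL} and Zaj\'\i\v{c}ek~\cite{Zaj}. Density of denting points appears in the characterisation of the Mazur intersection property by Giles, Gregory and Sims~\cite{GGS}. The construction of Section~\ref{sec-sharp} modifies that of the Poulsen simplex~\cite{Pou}, and uses sets without support points found by Huff and Morris~\cite{HM} and Fonf~\cite{Fon}.

\section{Slices of Functional Galois Connections}\label{sec-prelim}
\subsection{Slices and Windows}
Let $X$ and $Y$ be nonempty. We are given maps $b:X\times Y\times\rbar\to\rbar$ and $b\gal:Y\times X\times\rbar\to\rbar$ such that every $b\gal(\cdot,x,s)$ is l.s.c.\ and
\begin{equation}\label{e-gal}
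b(x,y,\lambda)\leq s\iff b\gal(y,x,s)\leq\lambda .
\end{equation}
We define $B$ as above, and $B\gal g(y)=\sup_x b\gal(y,x,g(x))$. By~\cite[Theorem~2.1]{AGK}, all dual Galois connections between $\sF$ and $\sG$ arise in this way when $Y$ is a $T_1$ space. Throughout, we write
\[
h=B\gal g,\qquad Y'=\set{y\in Y}{h(y)<+\infty},\qquad W=Y\times\R .
\]
For $w=(y,\lambda)\in W$, let $b_w=b(\cdot,y,\lambda)$. For $f\in\sF$, the epigraph $\epi f=\set{(y,\lambda)\in W}{f(y)\leq\lambda}$ is closed, and
\begin{equation}\label{e-epi}
Bf(x)=\sup_{w\in\epi f}b_w(x).
\end{equation}
Indeed, by~\eqref{e-gal}, either side exceeds a real number $s$ exactly when $f(y)<b\gal(y,x,s)$ for some $y$.

Let $H=\set{(x,s)\in X'\times\R}{s<g(x)}$. The \emph{slices} are the sets
\[
S(x,s)=\set{w\in\epi h}{b_w(x)>s},\qquad (x,s)\in H .
\]
The projection of $S(x,s)$ on $Y$ is $\set{y}{h(y)<b\gal(y,x,s)}$. For a Moreau conjugacy and $s=g(x)-\varepsilon$, this is the strict $\varepsilon$-subdifferential of $g$ at $x$. Since $Bf\leq g$ means $f\geq h$, formula~\eqref{e-epi} gives:

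\begin{lemma}\label{lem-slice}
A map $f\in\sF$ solves $(\sP')$ if, and only if, $\epi f$ is contained in $\epi h$ and meets every slice. In particular, $h$ is the least solution when there is one.\qed
\end{lemma}

A \emph{window} is a set $U\times(-\infty,t)$, with $U$ open in $Y$ and $t\in\R$. Its \emph{trace} is $\set{y\in U}{h(y)<t}$, and it is a window \emph{around} each point of its trace. The traces form a basis of the \emph{graph topology} of $Y'$. Since $h$ is l.s.c., this is the coarsest topology which refines that of $Y$ and makes $h$ continuous; it describes the $h$-attentive convergence of~\cite{RW}. The projections of slices are graph-open. If $f\in\sF$ and $f\geq h$, the \emph{contact set} $\set{y\in Y'}{f(y)=h(y)}$ is graph-closed.

\subsection{Results from Banach Space Theory}
All normed spaces are real and nonzero. A \emph{dual pair} $(Z,E)$ consists of two Banach spaces, one of which is the dual of the other. The closed unit ball of $E$ is denoted by $\ball$. The space $E$ has the \emph{Radon-Nikod\'ym property} (RNP) if every $E$-valued measure on $[0,1]$ which has bounded variation and is absolutely continuous has a Bochner density. It suffices to test the measures $I\mapsto T1_I$, where $T:L^1[0,1]\to E$ is a bounded operator~\cite{DU}. We use four known theorems.
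\begin{itemize}
\item[(B1)] (Dentability, see~\cite{DU,Phe}.) Let $(Z,E)$ be a dual pair, where $E$ has the RNP. For every nonempty bounded $A\subset E$ and $\varepsilon>0$, there are a unit vector $v\in Z$ and $\sigma\in\R$ such that $\set{a\in A}{\pair va>\sigma}$ is nonempty and has diameter less than $\varepsilon$.
\item[(B2)] (Huff and Morris~\cite{HM}, see also~\cite[Chapter~VII]{DU}.) A Banach space without the RNP contains a nonempty closed bounded set on which no nonzero continuous linear form attains its supremum.
\item[(B3)] (Fonf~\cite{Fon}.) An incomplete separable normed space contains such a set which is moreover convex.
\item[(B4)] (Br\o ndsted and Rockafellar, see~\cite[Theorem~3.17]{Phe}.) Let $\varphi$ be proper, convex and l.s.c.\ on a Banach space, with conjugate $\varphi^\star$. If $\varphi(y)+\varphi^\star(x)\leq\pair xy+\eta$, with $\eta>0$, there are $x',y'$ with $x'\in\partial\varphi(y')$, $\|x'-x\|\leq\sqrt\eta$ and $\|y'-y\|\leq\sqrt\eta$.
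\end{itemize}

\section{Existence of Solutions of $Bf=g$}
\subsection{Statement of the Existence Results}
For $w\in\epi h$, put $H_w=\set{(x,s)\in H}{s<b_w(x)}$. Since $(x,s)\in H_w$ means $w\in S(x,s)$, Lemma~\ref{lem-slice} already gives a covering criterion for all kernels.

\begin{proposition}\label{prop-exist}
Problem $(\sP')$ is solvable if, and only if, $\{H_w\}_{w\in\epi h}$ is a covering of $H$, that is, every slice is nonempty.\qed
\end{proposition}

To pass to exact subdifferentials, we need some structure on $b$.

\begin{definition}
Let $(Z,E)$ be a dual pair, $X$ an open subset of $Z$, and $Y$ a metric space. The kernel $b$ is \emph{smooth} if:
\begin{itemize}
\item[(K1)] every $b(x,y,\cdot)$ is a bijection of $\rbar$, and every $b_w$, $w\in W$, is Fr\'echet differentiable on $X$, with derivative $b'_w(x)\in E$;
\item[(K2)] for every $x\in X$, the map $j_x:W\to\R\times E$, $w\mapsto(b_w(x),b'_w(x))$, is continuous, and every sequence whose image under $j_x$ converges has a convergent subsequence;
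\item[(K3)] for every open ball $V\subset X$ and all $\alpha,\beta\in\R$, there is a concentric open ball $V'\subset V$ such that the maps $b'_w$, for which $\sup_Vb_w\leq\beta$ and $\sup_{V'}b_w>\alpha$, are uniformly bounded on $V'$ and equicontinuous at each point of $V'$.
\end{itemize}
It is \emph{twisted} if, in addition, all the maps $j_x$ are injective.
\end{definition}

For a Moreau conjugacy, the last property is the twist condition of optimal transport. None of these conditions requires the level sets of $y\mapsto b(x,y,h(y))$ to be relatively compact.

\begin{example}\label{ex-linear}
Let $Y$ be any nonempty closed subset of $E$, and $b(x,y,\lambda)=\pair xy-\lambda$. Then $j_x$ is a homeomorphism onto $\R\times Y$. If $V$ has radius $2r$ and $V'$ has radius $r$, the two inequalities in (K3) give $r\|y\|\leq\beta-\alpha$, and $b'_w\equiv y$. So $b$ is smooth and twisted.
\end{example}

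As in~\cite{AGK}, $\idom g$ denotes the set of points at which $g$ is finite and near which it is bounded above. We shall use the assumption:
\begin{itemize}
\item[(A)] $b$ is smooth, and $X'$ is a nonempty open subset of $\idom g$.
\end{itemize}
It implies that $h>-\infty$ everywhere. Under (K1), the subdifferential of~\cite{AGK} is
\[
\partial\gal g(x)=\set{y\in Y}{b(x,y,h(y))=g(x)} .
\]
It is contained in $Y'$ when $g(x)$ is finite. We write $(\partial\gal g)^{-1}(y)=\set{x}{y\in\partial\gal g(x)}$ and $\dom\partial\gal g=\set{x}{\partial\gal g(x)\neq\emptyset}$.

\begin{definition}\label{def-dense}
Let $F\subset Y'$. The family $\{(\partial\gal g)^{-1}(y)\}_{y\in F}$ is a \emph{dense covering} of $X'$ if its union contains a dense subset of $X'$. We then say, for brevity, that $F$ \emph{covers $X'$ densely}.
\end{definition}

\begin{theorem}\label{th-exist}
Assume {\rm (A)}, and let $E$ have the RNP. Then $(\sP')$ is solvable if, and only if, $g$ is continuous on $X'$ and $\{(\partial\gal g)^{-1}(y)\}_{y\in Y'}$ is a dense covering of $X'$. In that case, the solutions are the maps $f\in\sF$, $f\geq h$, whose contact set covers $X'$ densely.
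\end{theorem}

\subsection{A Variational Principle, and Proof of Theorem~\ref{th-exist}}
In this section, (A) holds, $f\in\sF$ satisfies $f\geq h$ and $f\not\equiv+\infty$, and $u=Bf$.

\begin{lemma}\label{lem-local}
Each point of $X'$ is the centre of an open ball $V'\subset X'$ for which there are $W_0\subset\epi f$ and $L>0$ with the following properties.
\begin{enumerate}
\item The maps $b'_w$, $w\in W_0$, are bounded by $L$ and equicontinuous on $V'$.
\item If $x\in V'$, $w\in\epi f$ and $b_w(x)>u(x)-1$, then $w\in W_0$.
\item On $V'$, the map $u$ is finite and $L$-Lipschitz, and $u-b_w$ is $2L$-Lipschitz for all $w\in W_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $w_0\in\epi f$. Choose a ball $V\subset X'$ centred at the given point, and real numbers $\alpha,\beta$, so that $b_{w_0}\geq\alpha+1$ and $g\leq\beta$ on $V$. Then $\alpha+1\leq u\leq\beta$ on $V$. Take $V'$ from (K3), and $W_0=\set{w\in\epi f}{\sup_{V'}b_w>\alpha}$. Properties (1) and (2) follow. By (2), $u$ is the supremum on $V'$ of the $L$-Lipschitz maps $b_w$, $w\in W_0$, which gives (3).
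\end{proof}

A sequence $(w_n)$ in $\epi f$ is \emph{maximising at $x$} if $b_{w_n}(x)\to u(x)$.

\begin{proposition}\label{prop-var}
If $E$ has the RNP, there is a dense $G_\delta$ subset $G$ of $X'$ such that, for all $x\in G$ and all sequences $(w_n)$ maximising at $x$, the sequence $b'_{w_n}(x)$ converges in norm.
\end{proposition}
\begin{proof}
For $x\in X'$ and $0<\eta\leq1$, set
\[
\Gamma(x,\eta)=\set{b'_w(x)}{w\in\epi f,\ b_w(x)>u(x)-\eta},\qquad
\omega(x)=\inf_\eta\diam\Gamma(x,\eta).
\]
Where $\omega$ vanishes, the sequences in question are Cauchy. By Baire's theorem, it is enough to show that $\{\omega<\varepsilon\}$ is open and dense in $X'$, for all $\varepsilon>0$.

Suppose that $\diam\Gamma(x_0,\eta)+2\gamma<\varepsilon$, with $\gamma>0$. By Lemma~\ref{lem-local}, $\Gamma(x,\eta/2)\subset\Gamma(x_0,\eta)+\gamma\ball$ for all $x$ close to $x_0$. This proves openness.

Suppose next that $\omega\geq\varepsilon$ on a nonempty open set $V_0$. We may assume that $V_0\subset V'$, with $V'$, $W_0$, $L$ as in Lemma~\ref{lem-local}. Call $\tau\in(0,1)$ \emph{$n$-admissible} at $x\in V_0$ if
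\[
\|\xi-x\|\leq\tau\implies \xi\in V_0\ \text{ and }\ \|b'_w(\xi)-b'_w(x)\|\leq2^{-n}\quad\forall w\in W_0 .
\]
All small $\tau$ have this property. For $n\geq1$, let $A_n\subset L\ball$ be the union of the sets $\Gamma(x,2^{-n}\tau)$, over all $x\in V_0$ and all $\tau$ which are $n$-admissible at $x$. We claim that, for every $a\in A_n$ and every unit vector $v\in Z$, there is a set $\Gamma\subset A_{n+1}$ with
\begin{equation}\label{e-claim}
\diam\Gamma\geq\varepsilon,\qquad \pair v{a'}>\pair va-5\cdot2^{-n}\quad\forall a'\in\Gamma .
\end{equation}

Write $\gamma=2^{-n}$ and $a=b'_w(x)$, where $b_w(x)>u(x)-\gamma\tau$ and $\tau$ is $n$-admissible at $x$. Let $x'=x+\tau v\in V_0$. The mean value theorem gives
\[
u(x')\geq b_w(x')\geq b_w(x)+\tau(\pair va-\gamma)>u(x)+\tau(\pair va-2\gamma).
\]
Choose $\tau'$ which is $(n+1)$-admissible at $x'$, and put $\Gamma=\Gamma(x',\min(\gamma\tau,\gamma\tau'/2))$. Then $\Gamma\subset A_{n+1}$ and $\diam\Gamma\geq\omega(x')\geq\varepsilon$. Any $a'\in\Gamma$ is of the form $b'_{w'}(x')$ with $w'\in W_0$ and $b_{w'}(x')>u(x')-\gamma\tau$. On the segment $[x,x']$, the map $b'_{w'}$ stays within $2\gamma$ of $a'$. Therefore
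\[
\tau(\pair v{a'}+2\gamma)\geq b_{w'}(x')-b_{w'}(x)>u(x')-\gamma\tau-u(x)>\tau(\pair va-3\gamma),
\]
which proves~\eqref{e-claim}.

Consider now the nonempty bounded set $A=\bigcup_n(A_n+10\cdot2^{-n}\ball)$. Let $v\in Z$ be a unit vector, and suppose that $\set{p\in A}{\pair vp>\sigma}$ is nonempty. There are $n$ and $a\in A_n$ with $\pair va+10\cdot2^{-n}>\sigma$. Hence there is $e\in5\cdot2^{-n}\ball$ with $\pair va-5\cdot2^{-n}+\pair ve>\sigma$. If $\Gamma$ is as in~\eqref{e-claim}, then $\Gamma+e$ is contained in $\set{p\in A}{\pair vp>\sigma}$. This set thus always has diameter at least $\varepsilon$, contrary to (B1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exist}]
Let $f$ be a solution. Then $f\not\equiv+\infty$, and $g=Bf$ is continuous on $X'$ by Lemma~\ref{lem-local}. Take $x$ in the set $G$ of Proposition~\ref{prop-var}, and a sequence maximising at $x$. Its image under $j_x$ converges. By (K2), a subsequence converges to some $(y,\lambda)\in\epi f$, and
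\[
g(x)=b(x,y,\lambda)\leq b(x,y,f(y))\leq b(x,y,h(y))\leq g(x).
\]
As $b(x,y,\cdot)$ is injective, $\lambda=f(y)=h(y)$ and $y\in\partial\gal g(x)$. So the contact set of $f$, and a fortiori $Y'$, covers $X'$ densely.

Conversely, let $g$ be continuous on $X'$, and let $f\geq h$ have a contact set which covers $X'$ densely. Then $Bf\leq g$, with equality on a dense subset of $X'$. By Lemma~\ref{lem-local}, $Bf$ is continuous on $X'$, so $f$ is a solution. The case $f=h$ completes the existence criterion.
\end{proof}

\section{Uniqueness of Solutions of $Bf=g$}
\subsection{Statement of the Uniqueness Results}
We begin again with arbitrary kernels. Every solution equals $+\infty$ outside $Y'$, so only the points of $Y'$ matter.

\begin{definition}
Suppose that $\{H_w\}_{w\in\epi h}$ covers $H$. A point $y\in Y'$ is \emph{essential} if every window around $y$ contains a slice. It is \emph{denting} if this slice can always be chosen so that its projection contains $y$. The covering is \emph{minimal} if all the points of $Y'$ are essential.
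\end{definition}

A window contains a slice exactly when the sets $H_w$ with $w$ outside the window fail to cover $H$, which explains the terminology.

\begin{theorem}\label{th-general}
Let $B$ be any functional Galois connection, and suppose that $(\sP')$ is solvable.
\begin{enumerate}
\item All the solutions agree at $y\in Y'$ if, and only if, $y$ is essential.
\item The solution is unique if, and only if, the covering $\{H_w\}_{w\in\epi h}$ is minimal.
\item If $Y$ is a complete metric space, the solution is unique if, and only if, the denting points are graph-dense in $Y'$.
\end{enumerate}
\end{theorem}

We turn to exact subdifferentials.

\begin{definition}\label{def-min}
The dense covering $\{(\partial\gal g)^{-1}(y)\}_{y\in Y'}$ of $X'$ is \emph{minimal} if no proper graph-closed subset of $Y'$ covers $X'$ densely. A point $y\in Y'$ is \emph{strongly exposed} if there is $x\in X'$ such that every sequence $(w_n)$ in $\epi h$ with $b_{w_n}(x)\to g(x)$ converges to $(y,h(y))$. The set of these points is denoted by $\Sigma$.
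\end{definition}

\begin{theorem}\label{th-unique}
Assume {\rm (A)}, let $E$ have the RNP, and suppose that $(\sP')$ is solvable.
\begin{enumerate}
\item The solution is unique if, and only if, $\{(\partial\gal g)^{-1}(y)\}_{y\in Y'}$ is a minimal dense covering of $X'$.
\item If $b$ is twisted, the solutions are the maps $f\in\sF$ such that $f\geq h$ on $Y$ and $f=h$ on $\Sigma$. The solution is unique if, and only if, $\Sigma$ is graph-dense in $Y'$.
\end{enumerate}
\end{theorem}

\subsection{Proofs of the Uniqueness Results}
\begin{proof}[Proof of Theorem~\ref{th-general}]
Let $f$ be a solution with $f(y)>h(y)$, and take $t$ strictly between these values. Then $\{f>t\}\times(-\infty,t)$ is a window around $y$ which misses $\epi f$. By Lemma~\ref{lem-slice}, it contains no slice, so $y$ is not essential. Conversely, let $\Omega=U\times(-\infty,t)$ be a window around $y$ containing no slice. Put $f=\max(h,t)$ on $U$ and $f=h$ elsewhere. Then $\epi f=\epi h\setminus\Omega$ is closed and meets every slice. So $f$ is a solution, and $f(y)=t>h(y)$. This proves (1), and (2) follows.

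If the denting points are graph-dense, every window with nonempty trace is a window around a denting point. It therefore contains a slice, and the covering is minimal.

For the converse, let $\theta:\rbar\to[-\pi/2,\pi/2]$ be the arctangent. The graph of the l.s.c.\ map $\theta\circ h$ over $Y'$ is a $G_\delta$ subset of $Y\times[-\pi/2,\pi/2)$, since it is defined by the conditions $r-1/n<\theta(h(y))\leq r$, $n\geq1$, on $(y,r)$. Hence $Y'$ is a Baire space for the graph topology.

Call a window $U\times(-\infty,t)$ \emph{$n$-small} if $\diam U<1/n$ and $\theta(t)<\theta(h(z))+1/n$ for all $z\in U$. Since $h$ is l.s.c., a window $\Omega$ around $y$ contains an $n$-small window around $y$, for every $n$. Moreover, for large $n$, it contains all the $n$-small windows around $y$. Let $O_n$ be the union of the projections of the slices which lie in $n$-small windows. This set is graph-open, and by the last observation every point of $\bigcap_nO_n$ is denting. If the covering is minimal, every window with nonempty trace contains a nonempty slice lying in an $n$-small window. The projection of this slice lies in the trace, so $O_n$ is graph-dense. Baire's theorem gives (3).
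\end{proof}

The next lemma does not need the RNP.

\begin{lemma}\label{lem-nec}
Assume {\rm (A)}. If $(\sP')$ has a unique solution, no proper graph-closed subset of $Y'$ covers $X'$ densely.
\end{lemma}
\begin{proof}
Such a subset $F$ misses the nonempty trace of some window $\Omega$. By Theorem~\ref{th-general}, $\Omega$ contains a slice $S(x,s)$. Apply Lemma~\ref{lem-local} at $x$ to $f=h$, for which $u=g$ on $X'$. Let $x'\in V'$ satisfy $2L\|x'-x\|<g(x)-s$. If $y\in\partial\gal g(x')$, then $w=(y,h(y))$ belongs to $W_0$, and $g(x)-b_w(x)\leq2L\|x'-x\|$. Hence $w\in S(x,s)\subset\Omega$, and $y\notin F$. So $F$ covers no point of a neighbourhood of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-unique}]
If the solution is unique, the dense covering given by Theorem~\ref{th-exist} is minimal by Lemma~\ref{lem-nec}. Conversely, the contact set of a solution is graph-closed, and covers $X'$ densely by Theorem~\ref{th-exist}. If the covering is minimal, this set is $Y'$, so the solution is $h$. This proves (1).

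Let $b$ be twisted. Apply Proposition~\ref{prop-var} to $f=h$, and let $x\in G$. Two sequences maximising at $x$ can be interlaced, so the images of all such sequences under $j_x$ have the same limit. By (K2) and the injectivity of $j_x$, all these sequences converge to the same point. As in the proof of Theorem~\ref{th-exist}, this point is $(y,h(y))$ with $y\in\partial\gal g(x)$. Thus $\Sigma$ covers $X'$ densely, and every $f\in\sF$ with $f\geq h$ and $f=h$ on $\Sigma$ is a solution.

Conversely, let $f$ be a solution, let $y\in\Sigma$, and take $x$ as in Definition~\ref{def-min}. There are $w_n\in\epi f$ with $b_{w_n}(x)\to g(x)$. They converge to $(y,h(y))$, which therefore belongs to $\epi f$. So $f=h$ on $\Sigma$, and hence on its graph-closure. This gives uniqueness when $\Sigma$ is graph-dense. When it is not, its graph-closure is a proper subset of $Y'$ covering $X'$ densely, and uniqueness fails by (1).
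\end{proof}

\section{Necessity of the Radon-Nikod\'ym Property}\label{sec-sharp}
\subsection{Statement of the Result}
Without the RNP, exact subdifferentials detect neither existence nor uniqueness, even for the kernel of Example~\ref{ex-linear}.

\begin{theorem}\label{th-sharp}
Let $(Z,E)$ be a dual pair, where $E$ fails the RNP. There are a dense open set $X\subset Z$, a closed bounded set $Y\subset E$, and a Lipschitz map $g:X\to\R$ such that, for the kernel $\pair xy-\lambda$, the equation $Bf=g$ has exactly one solution, and $\partial\gal g(x)=\emptyset$ for all $x\in X$.
\end{theorem}

\subsection{A Construction, and Proof of Theorem~\ref{th-sharp}}
In view of Section~\ref{sec-fenchel}, we treat two cases together:
\begin{itemize}
\item[(I)] $(Z,E)$ is a dual pair and $E$ fails the RNP;
\item[(II)] $E$ is an incomplete normed space and $Z=E^*$.
\end{itemize}

\begin{lemma}\label{lem-thin}
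In both cases, there are a nonzero separable closed subspace $E_0\subset E$, unit vectors $e_k\in E$ and vectors $z_k\in Z$, $k\geq1$, and a closed set $A$ with $0\in A\subset E_0\cap\ball$, such that:
\begin{enumerate}
\item $\pair{z_k}{e_l}=\delta_{kl}$, and every $z_k$ belongs to the annihilator $E_0^\perp\subset Z$;
\item no $x\in Z\setminus E_0^\perp$ attains its supremum on $A$.
\end{enumerate}
In Case {\rm (II)}, $A$ can be taken convex.
\end{lemma}
\begin{proof}
We choose the $z_n$ and $e_n$ by induction, and normalise at the end. At step $n$, let $P_n=\mathrm{Id}-\sum_{k<n}\pair{z_k}{\cdot}e_k$, a projection of $E$ onto $\bigcap_{k<n}\ker z_k$. We shall select a unit vector $z_n$ vanishing on $e_1,\dots,e_{n-1}$. We then take $e\in 2\ball$ with $\pair{z_n}e=1$, and set $e_n=P_ne$. This preserves biorthogonality, and $\|e_n\|\leq2\|P_n\|$.

In Case (I), let $T:L^1[0,1]\to E$ be a bounded operator such that $I\mapsto T1_I$ has no Bochner density. For $z\in Z$, define $\phi_z\in L^\infty$ by $\int\phi_zp=\pair z{Tp}$ for $p\in L^1$. A closed subspace of $L^1[0,1]$ which is contained in $L^\infty$ has finite dimension, by a theorem of Grothendieck~\cite[Theorem~5.2]{Rud}. So $z\mapsto\phi_z\in L^1$ is not bounded below on any closed subspace of $Z$ of finite codimension. We can thus select $z_n$ with $\|\phi_{z_n}\|_1\leq2^{-n}/\|P_n\|$. Then $\Phi=\sum_n\phi_{z_n}e_n$ is Bochner integrable. The measure $m(I)=T1_I-\int_I\Phi$ has bounded variation, is absolutely continuous, and has no density. Its values are annihilated by all the $z_n$. Their closed span $E_0$ is separable and fails the RNP. Apply (B2) to $E_0$.

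In Case (II), fix a point $\xi\notin E$ of the completion of $E$. We require every $z_n$ to vanish at $\xi$, so that the extension of $P_n$ fixes $\xi$. At step $n$, we can then choose $u_n\in P_nE$ with $\|u_n-\xi\|<1/n$. Select $z_n$ vanishing also on $u_1,\dots,u_n$. The closed span $E_0$ of the $u_n$ in $E$ is separable, incomplete, and annihilated by all the $z_n$. Apply (B3) to $E_0$.

A translation and a dilation of the resulting set give $A$.
\end{proof}

Let $\kappa$ denote either the identity or the convex hull operation on subsets of $E$. Put $\eta_k=1/(k+1)$ and $A_0=A$, and define inductively
\begin{equation}\label{e-constr}
C_{k-1}=\kappa(A_0\cup\dots\cup A_{k-1}),\qquad
A_k=(1-\eta_k)c_k+\eta_k^2(e_k+A),\qquad k\geq1,
\end{equation}
where $c_k\in C_{k-1}$. Let $C$ be the closure of $\bigcup_kC_k$, and $\sigma(x)=\sup_{y\in C}\pair xy$.

We choose the $c_k$ so that every tail of the sequence $(c_k)$ is dense in $C$. For this, fix in advance a map $k\mapsto(j(k),i(k))$, with $j(k)<k$, which takes every pair of nonnegative integers as a value infinitely often. Fix a dense sequence in the separable set $C_j$ as soon as it is defined. Then take for $c_k$ the term of index $i(k)$ of the sequence attached to $C_{j(k)}$.

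Since $2\eta_k^2\leq\eta_k$, we have $C\subset\ball$, and
\begin{equation}\label{e-move}
\|y-c\|\leq(1-\eta_l)\|c_l-c\|+2\eta_l\qquad\forall l\geq1,\ y\in A_l,\ c\in\ball .
\end{equation}

\begin{proposition}\label{prop-constr}
The set $C$ has the following properties.
\begin{enumerate}
\item If $f:C\to[0,+\infty]$ is l.s.c.\ and $\sup_{y\in C}(\pair xy-f(y))=\sigma(x)$ for all $x\in Z$, then $f\equiv0$.
\item For every $x\in Z$, some sequence $(y_n)$ in $C$ with $\pair x{y_n}\to\sigma(x)$ does not converge.
\item If $\kappa$ is the identity, or if $A$ is convex, no $x\in Z\setminus E_0^\perp$ attains its supremum on $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $k\geq1$, and let $\ell=\eta_k^{-2}z_k$. Then $\ell=0$ on $C_{k-1}$, $\ell=1$ on $A_k$, and $\ell=(1-\eta_l)\ell(c_l)$ on $A_l$ for $l>k$. Hence $\sigma(\ell)=1$. We claim that
\begin{equation}\label{e-peak}
\|y-c_k\|\leq2\eta_k+2(1-\ell(y))\qquad\forall y\in C .
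\end{equation}
This is clear on $C_{k-1}$, and follows from~\eqref{e-move} on $A_k$. If $l>k$ and it holds at $c_l$, it holds on $A_l$, by~\eqref{e-move} and the identity $1-\ell(y)=(1-\eta_l)(1-\ell(c_l))+\eta_l$. It passes to convex hulls and closures, so the claim follows by induction.

If $f$ is as in (1), there is $y_k\in C$ with $\ell(y_k)-f(y_k)>1-\eta_k$. Then $f(y_k)<\eta_k$ and, by~\eqref{e-peak}, $\|y_k-c_k\|\leq4\eta_k$. Every point of $C$ is thus a cluster point of $(y_k)$, and (1) follows by lower semicontinuity.

We next show that a fixed linear form is governed by finitely many steps of the construction. Let $x\in Z$ be such that $\sigma=\sigma(x)>0$, and choose $j$ with $4\eta_j\|x\|\leq\sigma$. For $l>j$ and $y\in A_l$, \eqref{e-constr} and~\eqref{e-move} give
\begin{align*}
\sigma-\pair xy&\geq(1-\eta_l)(\sigma-\pair x{c_l})+\eta_l\sigma/2,\\
\dist(y,C_j)&\leq(1-\eta_l)\dist(c_l,C_j)+2\eta_l .
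\end{align*}
When $\kappa$ is the convex hull, $\dist(\cdot,C_j)$ is convex. For both choices of $\kappa$, induction on $l$ therefore yields
\begin{equation}\label{e-depth}
\dist(y,C_j)\leq\frac4\sigma\,(\sigma-\pair xy)\qquad\forall y\in C .
\end{equation}
Hence $\sigma(x)$ is the supremum of $x$ on $C_j$, and so on one of the sets $A_k$. The last conclusion also holds when $\sigma(x)\leq0$, because $0\in A_0$.

To prove (2), take such a set $A_k$. It is closed and homothetic to $A$. If $x\notin E_0^\perp$, no maximising sequence in $A_k$ converges. If $x\in E_0^\perp$, then $x$ is constant on $A_k$, and we may alternate between two points of $A_k$. Two points exist by Lemma~\ref{lem-thin}(2).

To prove (3), let $x\notin E_0^\perp$. Since $0\in A$ and the supremum on $A$ is not attained, $\sigma(x)>0$. By~\eqref{e-depth}, a maximiser $y\in C$ lies in the closure of some $C_j$. Write $A_k=p_k+\varepsilon_kA$, with $\varepsilon_k>0$. Then $C_j=\bigcup_{(p,\varepsilon)\in Q}(p+\varepsilon A)$, where $Q$ is the set $\set{(p_k,\varepsilon_k)}{k\leq j}$ if $\kappa$ is the identity, and its convex hull otherwise (here we use the convexity of $A$). As $Q$ is a compact subset of $E\times(0,+\infty)$ and $A$ is closed, $C_j$ is closed. So $y$ belongs to a set $p+\varepsilon A\subset C$, and $x$ attains its supremum on $A$, a contradiction.
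\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
Let $\kappa$ be the identity, $Y=C$, $X=Z\setminus E_0^\perp$, and $g=\sigma|_X$. We have $\pair xy-\sigma(x)\leq0$ for $y\in Y$, and letting $x\to0$ gives $h\equiv0$. So $h$ is a solution. Any solution $f$ is nonnegative, and $x\mapsto\sup_{y\in C}(\pair xy-f(y))$ is a Lipschitz map on $Z$ which agrees with $\sigma$ on the dense set $X$. By Proposition~\ref{prop-constr}(1), $f=h$. Finally, $\partial\gal g(x)$ is the set of maximisers of $x$ on $C$, which is empty by Proposition~\ref{prop-constr}(3).
\end{proof}

\section{Applications to Moreau Conjugacies}
\subsection{The Legendre-Fenchel Transform}\label{sec-fenchel}
Let $E$ be a normed space. Take $Y=E$ and $X=E^*$, with their norm topologies, and $b(x,y,\lambda)=\pair xy-\lambda$, so that $Bf=f^\star$. Let $g$ be a proper function in the image of $B$. Then $h$ is proper, convex and l.s.c., and $h^\star=g$. Take $X'=\idom g$, which is open. Definitions~\ref{def-dense} and~\ref{def-min} make sense even if $E$ is incomplete. When $E$ is complete, $\Sigma$ is the range of the Fr\'echet derivative of $g$, see~\cite{AR}.

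Following~\cite{AGK}, a covering indexed by $Y'$ is called \emph{topologically minimal} if it ceases to be a covering when any nonempty subset of $Y'$, relatively open for the topology of $Y$, is deleted. Consider the statements:
\begin{align}
&h\text{ is the only l.s.c.\ function with conjugate }g;\label{s-u}\\
&X'\neq\emptyset,\text{ and }\{(\partial\gal g)^{-1}(y)\}_{y\in Y'}\text{ is a minimal dense covering of }X';\label{s-d}\\
&\Sigma\text{ is graph-dense in }Y';\label{s-s}\\
&X'\neq\emptyset,\text{ and }\{(\partial\gal g)^{-1}(y)\}_{y\in Y'}\text{ is a topologically minimal}\label{s-t}\\
&\qquad\text{covering of }X'\cap\dom\partial\gal g.\notag
\end{align}

\begin{theorem}\label{th-fenchel}
Let $E$ be a normed space.
\begin{enumerate}
\item \eqref{s-u}$\Leftrightarrow$\eqref{s-d} holds for all $g$ if, and only if, $E$ is complete.
\item \eqref{s-u}$\Leftrightarrow$\eqref{s-s} holds for all $g$ if, and only if, $E$ is complete and has the RNP.
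\item \eqref{s-u}$\Leftrightarrow$\eqref{s-t} holds for all $g$ if, and only if, $E$ has finite dimension.
\end{enumerate}
\end{theorem}

The proof uses a lemma and an example.

\begin{lemma}\label{lem-idom}
Statement~\eqref{s-u} holds if, and only if, $X'\neq\emptyset$ and $(\sP')$ has a unique solution.
\end{lemma}
\begin{proof}
Sufficiency is clear, since the solutions of $(\sP)$ solve $(\sP')$. Assume~\eqref{s-u}, and consider a window $U\times(-\infty,t)$ with nonempty trace, where $U\subset R\ball$. By Theorem~\ref{th-general} applied to $(\sP)$, it contains a nonempty slice $S(x,s)$ with $x\in E^*$. By the same theorem applied to $(\sP')$, it suffices to show that $x\in\idom g$.

The function $\varphi=\pair x\cdot-h$ is concave. It is bounded above on bounded sets, because $h$ has a continuous affine minorant. The set $\{\varphi>s\}$ is nonempty and contained in $R\ball$. Take $y_1$ in this set, and put $\delta=\varphi(y_1)-s>0$. On the sphere of centre $y_1$ and radius $3R$, we have $\varphi\leq s$. By concavity, $\varphi(y)\leq\varphi(y_1)-\delta\|y-y_1\|/(3R)$ whenever $\|y-y_1\|\geq3R$. It follows that $g(x')=\sup_y(\varphi(y)+\pair{x'-x}y)$ is bounded above for $\|x'-x\|\leq\delta/(3R)$.
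\end{proof}

\begin{example}\label{ex-hilbert}
Let $E$ have infinite dimension. Choose a separable closed subspace $E_1$ of infinite dimension, and unit vectors $x_n\in E^*$ which separate its points. Put $q(y)=\sum_{n\geq1}2^{-n}\pair{x_n}y^2$. Let $h=q$ on $E_1\cap\ball$ and $h=+\infty$ elsewhere, and $g=h^\star$. Then $g$ is Lipschitz, and $X'=E^*$.

For $y\in E_1\cap\ball$, let $x=\sum_n2^{1-n}\pair{x_n}yx_n$. Since $\pair x{y'}-q(y')=q(y)-q(y'-y)$, we have $\partial\gal g(x)=\{y\}$. So not even a single index can be deleted from the covering, and~\eqref{s-t} holds.

Now let $f=q$ on the unit sphere of $E_1$, and $f=+\infty$ elsewhere. This sphere is weakly dense in $E_1\cap\ball$, on which $q$ is weakly continuous. Hence $f^\star=g$, and~\eqref{s-u} fails. Note that $h$ is continuous on its domain, and that $\dom\partial\gal g=E^*$ when $E$ is reflexive. Of the hypotheses of~\cite[Theorem~4.7]{AGK}, only compactness is missing.
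\end{example}

\begin{proof}[Proof of Theorem~\ref{th-fenchel}]
Let $E$ be complete. Each of~\eqref{s-u}--\eqref{s-s} implies $X'\neq\emptyset$, so we assume this. Then (A) holds and $b$ is twisted, by Example~\ref{ex-linear}. For $x\in X'$, $\eta>0$ and $(y,\lambda)\in S(x,g(x)-\eta)$, (B4) provides $x',y'$ with
\begin{equation}\label{e-br}
y'\in\partial\gal g(x'),\qquad\|x'-x\|\leq\sqrt\eta,\qquad\|y'-y\|\leq\sqrt\eta .
\end{equation}
As slices are nonempty, $Y'$ covers $X'$ densely. Lemmas~\ref{lem-idom} and~\ref{lem-nec} now show that \eqref{s-u}$\Rightarrow$\eqref{s-d}.

Assume~\eqref{s-d}. Let $y_0\in Y'$ and $r>0$, and put
\[
O=\set{y\in Y'}{\|y-y_0\|<r,\ h(y)<h(y_0)+r}.
\]
The graph-closed set $Y'\setminus O$ does not cover $X'$ densely. So there is $x\in X'$ such that $\partial\gal g(x')\subset O$ for all $x'$ near $x$. Let $\eta$ be small, and $(y,\lambda)\in S(x,g(x)-\eta)$. The point $y'$ of~\eqref{e-br} then lies in $O$. Hence $\|y-y_0\|<r+\sqrt\eta$ and, since $g(x)\geq\pair x{y'}-h(y')$,
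\[
\lambda<\pair xy-g(x)+\eta\leq\pair x{y-y'}+h(y')+\eta<h(y_0)+r+\|x\|\sqrt\eta+\eta .
\]
As $r$ and $\eta$ can be taken arbitrarily small, every window around $y_0$ contains a slice. Theorem~\ref{th-general} and Lemma~\ref{lem-idom} give~\eqref{s-u}. If moreover $E$ has the RNP, \eqref{s-u}$\Leftrightarrow$\eqref{s-s} follows from Lemma~\ref{lem-idom} and Theorem~\ref{th-unique}(2).

Suppose now that $E$ is incomplete, or is complete without the RNP. Carry out the construction of Section~\ref{sec-sharp} with $Z=E^*$ and $\kappa$ the convex hull, and take $g=\sigma$. Then $X'=E^*$, and $h$ equals $0$ on the closed convex set $C$ and $+\infty$ elsewhere. By Proposition~\ref{prop-constr}(1), \eqref{s-u} holds. By Proposition~\ref{prop-constr}(2), $\Sigma=\emptyset$, so~\eqref{s-s} fails. If $E$ is incomplete, we take $A$ convex. Proposition~\ref{prop-constr}(3) then shows that $\dom\partial\gal g$ lies in the nowhere dense set $E_0^\perp$, so~\eqref{s-d} fails too. This completes (1) and (2).

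In finite dimension, $X'\subset\dom\partial\gal g$, and \eqref{s-u}$\Leftrightarrow$\eqref{s-t} is~\cite[Proposition~6.3]{AGK} when $X'\neq\emptyset$. When $X'=\emptyset$, both statements fail, by Lemma~\ref{lem-idom}. Example~\ref{ex-hilbert} completes (3).
\end{proof}

\begin{remark}
In a Banach space without the RNP, the function $g$ just constructed has a unique preimage although $h$ has no strongly exposed point. We do not know whether one can always arrange that $h$ has no exposed point either, that is, that $\partial\gal g(x)$ is never a singleton.
\end{remark}

\subsection{Power Kernels}\label{sec-power}
Let $Z$ be a uniformly convex and uniformly smooth Banach space, for instance $L^q$ with $1<q<\infty$. Take $X=Y=Z$, $E=Z^*$, and $b(x,y,\lambda)=-\|x-y\|^p-\lambda$ with $p>1$. Then $-Bf(x)=\inf_y(f(y)+\|x-y\|^p)$ is the Hopf-Lax formula with initial datum $f$.

The space $E$ is reflexive, so it has the RNP. It is classical that the derivative of $\|\cdot\|^p$ is a homeomorphism of $Z$ onto $Z^*$, and is bounded and uniformly continuous on bounded sets. This gives (K1), (K2) and the injectivity of $j_x$. For (K3), let $V$ and $V'$ have radii $2r$ and $r$, and let $x\in V'$ satisfy $b_w(x)>\alpha$. If $\rho=\|x-y\|\geq r$, moving $x$ by $r$ towards $y$ gives $\rho^p-(\rho-r)^p\leq\beta-\alpha$. So $y$ stays in a bounded set, and (K3) follows. Theorems~\ref{th-exist} and~\ref{th-unique} yield:

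\begin{corollary}
Let $g:Z\to\R$ be locally bounded above. Then $Bf=g$ is solvable if, and only if, $g$ is continuous and $\dom\partial\gal g$ is dense. The solutions are then the l.s.c.\ maps $f\geq h$ which agree with $h$ on $\Sigma$. There is only one if, and only if, $\Sigma$ is graph-dense in $Y'$.\qed
\end{corollary}

This is an infinite dimensional counterpart of the description of initial data in~\cite{CP,EZ}.

\subsection{Lipschitz Kernels}\label{sec-lip}
Let $(Y,d)$ be a complete metric space, $X'=X=Y$, and $b(x,y,\lambda)=-d(x,y)-\lambda$. This kernel is not smooth, and it is in general not coercive in the sense of~\cite{AGK}. If $g:Y\to\R$ is $1$-Lipschitz, then $h=-g$ solves $Bf=g$. A sufficient condition for uniqueness, involving compactness, is given in~\cite[Corollary~6.9]{AGK}. We obtain a necessary and sufficient one.

\begin{corollary}
The map $-g$ is the only solution of $Bf=g$ if, and only if, the points $y$ such that
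\begin{equation}\label{e-lip}
\sup_{z:\ d(z,y)\geq r}\big(g(z)-g(y)-d(z,y)\big)<0\qquad\forall r>0
\end{equation}
are dense in $Y$.
\end{corollary}
\begin{proof}
Since $h$ is continuous, the graph topology is the topology of $Y$. By Theorem~\ref{th-general}(3), it suffices to show that~\eqref{e-lip} characterises the denting points. The slice $S(y,g(y)-\varepsilon)$ contains $(y,h(y))$, lies in $Y\times(-\infty,h(y)+\varepsilon)$, and has the projection $\set{z}{g(z)-g(y)-d(z,y)>-\varepsilon}$. Condition~\eqref{e-lip} says that the diameter of this projection tends to $0$ with $\varepsilon$, so it implies that $y$ is denting.

Conversely, suppose that the projection of a slice $S(x,s)$ contains $y$. Then $\varepsilon=g(y)-d(x,y)-s$ is positive, and the triangle inequality gives $S(y,g(y)-\varepsilon)\subset S(x,s)$. If $y$ is denting, such slices have arbitrarily small projections, and~\eqref{e-lip} follows.
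\end{proof}

\end{document}
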